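\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}

\title{Two generators for countable sets of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a connected manifold and let $0\le r\le\infty$, with $r\ne\dim M+1$ if $M$ is closed. We prove that every countable subset of $\Diff^r_0(M)$ lies in a subgroup generated by two elements, unless $M$ is a surface of infinite type, in which case no finite number of generators suffices. This extends a theorem of Le Roux and Mann to manifolds of arbitrary topology and answers their question on the number of generators. For $M=\R^d$, in every regularity, the $n$th element can be expressed by a prescribed word of length $O(\log n)$ in the two generators. This is the optimal form of strong distortion.
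\end{abstract}

\section{Introduction}

Galvin \cite{Galvin} showed that any countable set of permutations of an infinite set lies in a group generated by two permutations. This solved part of a problem of Schreier in the \emph{Scottish Book}, another part of which concerns homeomorphisms of the interval. Following Le Roux and Mann \cite{LRM}, we say that a group has the \emph{Schreier property} if each of its countable subsets lies in a finitely generated subgroup.

Let $\Diff^r_0(M)$ be the group of $C^r$ diffeomorphisms of $M$ isotopic to the identity. Theorem 1.2 of \cite{LRM} gives the Schreier property for this group when $r\neq\dim M+1$ and $M$ is closed or is the interior of a compact manifold. For $\Homeo_0(\R)$ Le Roux and Mann use ten generators, and they ask whether two are enough \cite[Question 6.1]{LRM}. We show that they are, and we determine for which manifolds the property holds.

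\begin{theorem}\label{main}
Let $0\le r\le\infty$ and let $M$ be a connected $C^r$ manifold without boundary. If $M$ is closed, assume $r\ne\dim M+1$. The following are equivalent.
\begin{enumerate}
\item Every countable subset of $\Diff^r_0(M)$ lies in a subgroup generated by two elements.
\item $\Diff^r_0(M)$ has the Schreier property.
\item $M$ is not a surface of infinite type.
\end{enumerate}
\end{theorem}

In particular, (1) holds for every connected open manifold of dimension at least three, with no condition on its ends or on $r$. The number two is optimal because these groups are not abelian. For closed manifolds we do not remove the hypothesis $r\neq\dim M+1$, which comes from Mather's simplicity theorem.

A group is \emph{strongly distorted} if there are integers $m$ and $\ell_1,\ell_2,\dots$ such that, for any sequence $f_n$ in the group, some set of $m$ elements expresses each $f_n$ as a word of length at most $\ell_n$. The second main theorem of \cite{LRM} proves this for $\Diff^r_0(\R^d)$ when $r\ne d+1$, with $m=17$ and $\ell_n=50n+24$. We improve all three parameters.

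\begin{theorem}\label{dist}
For each $d\geq 1$ there are words $\omega_n$ in the free group $F_2$, of length $O(\log n)$, with the following property. For every $0\le r\le\infty$ and every sequence $f_n\in\Diff^r_0(\R^d)$, there are $a,b\in\Diff^r_0(\R^d)$ with $f_n=\omega_n(a,b)$ for all $n$. Both $\Diff^r_0(\R^d)$ and $\Diff^r(\R^d)$ are strongly distorted with $m=2$ and $\ell_n=O(\log n)$.
\end{theorem}

The logarithm is optimal up to a constant, since $n$ distinct elements require $n$ distinct words. The table compares the results.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
$M$ & \cite{LRM}, for $r\ne\dim M+1$ & This paper\\\hline
$\R^d$ & 17 generators, length $O(n)$ & 2 generators, length $O(\log n)$, all $r$\\
closed & finitely many generators & 2 generators, $r\ne\dim M+1$\\
open, tame & finitely many generators & 2 generators, all $r$\\
any open, $\dim\ge3$ & not treated & 2 generators, all $r$\\
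infinite type surface & not treated & no Schreier property\\\hline
\end{tabular}
\end{center}

\paragraph{Related work.}
The closest two-generator theorem is that of Hyde, Jonu\v sas, Mitchell and P\'eresse \cite{HJMP}, who found universal words in two letters for the order automorphisms of $\mathbb Q$. Like them, and like \cite{NN,Galvin}, we store several maps in disjoint translates of one set. Strong distortion of $\Homeo(S^d)$ is due to Calegari, Freedman and Cornulier \cite{CF}. Vlamis \cite{Vlamis} proved it for the full homeomorphism groups of telescoping surfaces, many of which have infinite type. So it matters in Theorem \ref{main} that we consider identity components.

Our factorization of isotopies along handles follows the approach to uniform perfectness of Burago, Ivanov and Polterovich \cite{BIP} and Tsuboi \cite{Tsuboi}, extended to open manifolds in \cite{FRY}. We need a bound that does not depend on the manifold, also in even dimensions. To get it we use the device, familiar in four-dimensional topology (see \cite{Q1}), of performing all finger moves before all Whitney moves.

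\paragraph{Outline.}
Section \ref{words} constructs the words. Section \ref{closed} gives a criterion for two generators and treats closed manifolds. One generator is the time-one map of a gradient-like flow. The other stores the given diffeomorphisms and also moves the fixed points of the flow. Section \ref{euclid} proves Theorem \ref{dist}, and Section \ref{open} completes the proof of Theorem \ref{main}.

\section{Words in two letters}\label{words}

Throughout, $M$ is connected and second countable, of dimension $d\ge1$. Diffeomorphisms, charts and isotopies are $C^r$, and isotopies start at the identity. If $r=0$, submanifolds are locally flat. If $r\ge1$, we fix a compatible smooth structure. We write $[f,g]=fgf^{-1}g^{-1}$, and $G'$ for the commutator subgroup of $G$. A set is \emph{wandering} for $f$ if its images under the powers of $f$ are pairwise disjoint.

For an open set $U\subset M$, let $\widehat G(U)$ consist of the time-one maps of isotopies supported in a closed subset of $M$ contained in $U$. Let $G(U)$ be the subgroup given by compactly supported isotopies. Thus $\widehat G(M)=\Diff^r_0(M)$.

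We use three classical facts. For $r=0$, the first two are due to Edwards and Kirby \cite{EK}, and for the third see \cite{Q2} and \cite[\S9.5]{FQ}.

\begin{itemize}
\item[(E)] Given an isotopy $f^t$ and a compact set $Z$, some compactly supported isotopy agrees with $f^t$ near $Z$ for all $t$. Its support can be taken in the intersection of prescribed neighborhoods of the trace $\bigcup_t f^t(Z)$ and of the support of $f^t$.
\item[(F)] If $U$ is a union of open sets $U_i$, then the groups $G(U_i)$ generate $G(U)$.
\item[(T)] Let $X$ and $V$ be submanifolds, closed as subsets, where $V$ has a product neighborhood $V\times\R^l$. Suppose that, away from a compact set $Z\subset X\cap V$, the submanifold $X$ coincides near $V$ with the product of a submanifold of $V$ and $\R^l$. Then an isotopy supported arbitrarily close to $Z$ makes $X$ coincide near $V$ with $C\times\R^l$. Here $C\subset V$ is a submanifold of dimension $\dim X-l$, empty if this number is negative.
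\end{itemize}

If $U$ is connected, then $G(U)$ is transitive on $U$. Hence (F) gives
\begin{equation}\label{ab}
G(U)=G(U_0)\,G(U)'\quad\text{for every nonempty open }U_0\subset U.
\end{equation}

The first lemma is a version of \cite[Lemma 4.4]{LRM}. Put $\nu(n)=\lfloor\log_2n\rfloor+1$.

\begin{lemma}\label{shell}
Let $\rho:\overline U\to[0,\infty)$ be proper and continuous, and let $f_n\in\widehat G(U)$ for $n\ge1$. After composing $\rho$ with a diffeomorphism of $[0,\infty)$, we can write $f_n=g_nh_nk_n$, where $k_n\in G(U\cap\{\rho<2\nu(n)\})$ and
\[
g_n\in\prod_{i\ge\nu(n)}G(U\cap\{2i-1<\rho<2i+1\}),\qquad
h_n\in\prod_{i\ge\nu(n)}G(U\cap\{2i<\rho<2i+2\}).
\]
\end{lemma}

\begin{proof}
Fix isotopies $f_n^t$. Traces of compact sets under these isotopies and their inverses are compact. So we can choose inductively $0<s_1<s_2<\dots\to\infty$ such that, for $n<2^i$, the trace of $\{\rho=s_{2i}\}$ under $f^t_n$ lies in $\{s_{2i-1}<\rho<s_{2i+1}\}$. Normalize so that $s_j=j$.

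Apply (E) to each level $\{\rho=2i\}$ with $i\ge\nu(n)$, and let $g_n^t$ be the product of the resulting isotopies. Then $(g_n^t)^{-1}f_n^t$ is stationary near these levels. Cutting along them gives $h_n$ and $k_n$.
\end{proof}

A \emph{collar} is a connected, relatively compact open set diffeomorphic to $Y\times\R$ for some manifold $Y$. Open balls are examples. Every compact subset of a collar $U$ is wandering for the time-one map of some compactly supported flow on $U$.

\begin{lemma}\label{encode}
There are words $w_n\in F_2$, of length $O(\log n)$, with the following properties.
\begin{enumerate}
\item[(a)] $w_n(s,t)=1$ whenever the conjugates of $s$ by the powers of $t$ commute.
\item[(b)] Let $U$ be a collar and let $g_n\in G(U)'$ be trivial for all but finitely many $n$. Then $g_n=w_n(s,t)$ for all $n$, where $s$ is a commutator in $G(U)$ and $t$ is the time-one map of a compactly supported flow on $U$.
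\end{enumerate}
Moreover, every commutator in $G(U)$ is a commutator of two commutators.
\end{lemma}

\begin{proof}
If $\supp u\cup\supp v$ is wandering for $T$, then $[u,v]=[[u,T],[v,T^2]]$. This proves the last assertion.

By \cite[Theorem 2.2]{BIP}, if a subgroup commutes with its conjugates by all nonzero powers of some element, then each element of its commutator subgroup is a product of two commutators in the ambient group. Hence
\[
g_n=[c_{4n},c_{4n+1}][c_{4n+2},c_{4n+3}]
\]
with $c_i\in G(U)$ almost all trivial. Choose $h\in G(U)$ moving the union of their supports off itself, and a compact set $Z=Y_0\times J$ containing the supports of $h$ and all $c_i$. Take a compact interval $J'$ with $J$ in its interior. Choose $t_0,t_1\in G(U)$ mapping $Y_0\times J'$ onto disjoint subsets of $(Y_0\times J')\setminus Z$.

Let $u_i$ be the positive word in $t_0,t_1$ given by the binary expansion of $i$. The sets $u_i(Z)$ are pairwise disjoint. Put $\sigma=\prod_i u_ic_iu_i^{-1}$. Then $u_i^{-1}\sigma u_i$ agrees with $c_i$ on $Z$, so
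\[
[[u_i^{-1}\sigma u_i,h],u_j^{-1}\sigma u_j]=[[c_i,h],c_j]=[c_i,c_j].
\]
Thus $g_n=v_n(x_1,\dots,x_4)$, where $(x_1,\dots,x_4)=(\sigma,h,t_0,t_1)$ and $v_n\in F_4'$ is a fixed word of length $O(\log n)$.

Replace $x_k$ by $[x_k,T^k]$, where $\bigcup_k\supp x_k$ is wandering for $T\in G(U)$. On each added copy of the support only one letter acts, so the values of the $v_n$ do not change. We can now write $x_k=[y_{2k-1},y_{2k}]$, with each $y_i$ a commutator. Choose a time-one map $t$ for which the union of the supports of all entries of these commutators is wandering, and set
\[
s=\prod_{i=1}^8t^{2^i}y_it^{-2^i},\qquad s_i=t^{-2^i}st^{2^i}.
\]
Then $s$ is a commutator. For $i\neq j$, the equation $2^p-2^i=2^q-2^j$ forces $p=i$ and $q=j$. Therefore $[s_i,s_j]=[y_i,y_j]$, and the words $w_n=v_n([s_1,s_2],\dots,[s_7,s_8])$ satisfy (a) and (b).
\end{proof}

A \emph{collar family} is a locally finite family $\Theta$ of disjoint collars. Write $|\Theta|$ for its union, and consider the subgroups
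\[
G[\Theta]=\prod_{U\in\Theta}G(U),\qquad G'[\Theta]=\prod_{U\in\Theta}G(U)'
\]
of $\Diff^r_0(M)$. A sequence in $G[\Theta]$ is \emph{locally finite} if only finitely many of its terms are nontrivial on any given $U\in\Theta$.

\section{Two generators for $\Diff^r_0(M)$, $M$ closed}\label{closed}

We begin with a criterion valid on all manifolds. On $\R^k\times\R^{d-k}$ put $\|(x,y)\|=\max(|x|,|y|)$. A \emph{linear box} of index $k$ for a diffeomorphism $b$ is a chart $B=\{\|\cdot\|<1\}$ in which $b(x,y)=(ex,e^{-1}y)$ whenever both points lie in $B$.

\begin{proposition}\label{crit}
There are $\varepsilon>0$ and words $\tilde w_n\in F_2$ of length $O(\log n)$, depending only on $d$, with the following property. Let $\{B_p\}$ be a locally finite family of disjoint linear boxes for $b\in\Diff^r_0(M)$. Put $D_p=\varepsilon B_p$ and $\D=\{D_p\}$. Let $\Theta$ be a collar family such that the sets $b^{4j}|\Theta|$, $|j|\le2$, are disjoint from each other and from the boxes.

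Then for every locally finite sequence $g_n$ in $G'[\Theta\cup\D]$, there is $a\in\Diff^r_0(M)$ with $g_n=\tilde w_n(a,b)$ for all $n$.
\end{proposition}

The difficulty is that $a$ must move the fixed points of $b$, and near these points its conjugates by powers of $b$ overlap. We will arrange that the words $w_n$ vanish there.

Given $\beta\in\Diff^r_0(M)$ and $l\ge1$, let $\kappa(f)=[f_{-l},[\dots,f_l]]$ be the nested commutator of the $2l$ conjugates $f_i=\beta^if\beta^{-i}$ with $0<|i|\le l$. Except in one case at the end of this section, $l=1$.

\begin{lemma}\label{tau}
Let $Q$ be a closed ball with $\bigcap_{0<|i|\le l}\beta^iQ\subset\Int Q$. For all large $N$ there are $\tau\in G(\Int Q)$ and a compact set $Z\subset\Int Q$, wandering for $\tau^N$, that contains both this intersection and $\supp\kappa(\tau)$.
\end{lemma}

\begin{proof}
Let $Z\subset\Int Q$ be a compact neighborhood of the intersection. Take a compactly supported flow on $\Int Q$ for whose time-one map $Z$ is wandering, and let $\tau$ be its time-$1/N$ map.

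By compactness there is $\eta>0$ such that each point of $\bigcup_i\beta^iQ$ outside $Z$ is at distance greater than $\eta$ from one of the $\beta^iQ$, $0<|i|\le l$. For large $N$, the evaluation of the word $\kappa(\tau)$ at such a point stays in its $\eta$-ball, where one of the letters acts trivially. A nested commutator with a trivial entry is trivial, so the point is fixed.
\end{proof}

\begin{lemma}\label{merge}
Let $\tau\in\Diff^r_0(M)$ be supported in a closed set $Q$, with $\supp\kappa(\tau)$ wandering for $\tau^N$. Let $\Theta$ be a collar family such that the sets $\beta^j|\Theta|$, $|j|\le2l$, are disjoint from each other and from the sets $\beta^iQ$, $|i|\le l$. For every locally finite sequence $g_n$ in $G'[\Theta]$, there is $a\in\Diff^r_0(M)$, equal to $\tau$ on $Q$, such that $g_n=w_n(\kappa(a),a^N)$ for all $n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{encode} in each collar to get $s,t\in G[\Theta]$ with $g_n=w_n(s,t)$. Write $t=s_0^N$. By the last assertion of that lemma, $s$ is a nested commutator of elements $s_i\in G[\Theta]$, $0<|i|\le l$. Set
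\[
a=\tau\prod_{|i|\le l}\beta^{-i}s_i\beta^i .
\]
The conjugates $a_i=\beta^ia\beta^{-i}$, $|i|\le l$, preserve each $\beta^j|\Theta|$ with $|j|\le2l$. On $|\Theta|$ we have $a_i=s_i$, so $(\kappa(a),a^N)=(s,t)$ there. On $\beta^j|\Theta|$ with $j\ne0$, one of $a_l,a_{-l}$ is trivial, and hence so is $\kappa(a)$. Off these sets, $(\kappa(a),a^N)=(\kappa(\tau),\tau^N)$. By Lemma \ref{encode}(a), $w_n(\kappa(a),a^N)$ is the identity off $|\Theta|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Take $\beta=b^4$ and $l=1$. In the model box of index $k$, let $Q=\{\|\cdot\|\le e^{-23}\}$. Then $\beta Q\cap\beta^{-1}Q=e^{-4}Q$, so Lemma \ref{tau} provides $\tau$. Use the same $N$ for all $k$.

Since $0\in Z$, we have $\tau(0)\ne0$. Hence some iterate $b^{n_k}\tau(0)$, reached without leaving the box, has norm in $(e^{-11},e^{-9})$. Choose $\varepsilon<e^{-23}$ so small that
\[
E=b^{n_k}\tau(\varepsilon B)\subset\{e^{-11}<\|\cdot\|<e^{-9}\}
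\]
and the sets $\beta^jE$, $|j|\le2$, are disjoint. They lie in the box and miss $\beta^iQ$ for $|i|\le1$. Copy these choices into every $B_p$, and let $\tau$ now denote the product of the copies.

Split $g_n$ into its part on $|\Theta|$ and its parts on the boxes of each index $k$, and conjugate the latter by $b^{n_k}\tau$. Listing these $d+2$ elements for each $n$ in turn gives a locally finite sequence in $G'[\Theta\cup\{E_p\}]$. Apply Lemma \ref{merge} to it. As $a=\tau$ on each $D_p$, conjugation by $(b^{n_k}a)^{-1}$ recovers the parts of $g_n$.
\end{proof}

It remains to supply $b$. Suppose first that $M=M_0\cup(\partial M_0\times[0,\infty))$, with $M_0$ smooth and compact. A Morse function on $M_0$ gives a flow that descends the end at unit speed, and whose forward orbits all converge to one of finitely many fixed points. Each fixed point has a linear box in $\Int M_0$ for the time-one map. We call this a \emph{tame flow}. In general we use the following flow.

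\begin{lemma}\label{flow}
Suppose $M$ is not a non-smoothable closed $4$-manifold. There are a flow $\phi^t$, with time-one map $b$, and open sets $\emptyset=W_{-1}\subset W_0\subset\dots\subset W_d=M$ such that:
\begin{enumerate}
\item $\phi^t(\overline W_k)\subset W_k$ for $t>0$, and $Y_k=\partial W_k$ is a cross-section, so that the flow identifies $Y_k\times\R$ with an open set.
\item Each fixed point $p$ has an index $k$ and an invariant chart $\Omega_p=\{|x||y|<1\}\subset\R^k\times\R^{d-k}$ in which
\[
\phi^t(x,y)=(e^tx,e^{-t}y),\qquad W_k\cap\Omega_p=\{|y|<2\},\qquad W_{k-1}\cap\Omega_p=\{|x|>2\}.
\]
The blocks $\Omega_p\cap\{\|\cdot\|<2\}$ are disjoint, relatively compact, and locally finite.
\item Each point of $W_k$ lying in no $\Omega_p$ of index $k$ is mapped into $W_{k-1}$ by $b^2$.
\end{enumerate}
In particular every forward orbit converges to a fixed point.
\end{lemma}

\begin{proof}
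There is a locally finite handle decomposition of $M$, ordered by index. For smooth $M$ it comes from a triangulation. This covers dimensions at most three, and also open $4$-manifolds \cite[\S8.2]{FQ}. In dimension at least five, use the relative handle decompositions of \cite[Essay III]{KS} and \cite[\S9.1]{FQ}. If $M$ is open, first cut it into compact pieces along closed hypersurfaces. Decompose the product neighborhoods of the hypersurfaces, and then the pieces relative to them. Reordering by index is then a locally finite process.

Now realize the $k$-handles as in \cite[Theorems 3.12, 3.13]{Milnor}. The cobordism from $Y_{k-1}$ to $Y_k$ is obtained by gluing, along flow lines, the linear models $\{\|\cdot\|\le2,\ |x||y|<2\}$ to the product of an interval with the complement of the attaching spheres in $Y_{k-1}$. A flow line crosses the model in time $\log(4/|x||y|)$. Keep this parametrization where $|x||y|\le1$. Since $\log 4<2$, all other flow lines can be parametrized to cross in time less than $2$. Joining the cobordisms along the flow gives the lemma.
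\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) for closed $M$]
By \cite[Theorem 1.2]{LRM}, it suffices to treat a finite set. Since $r\ne d+1$, the group $G(\R^d)$ is perfect \cite{Anderson,Mather,Thurston}.

If Lemma \ref{flow} applies, take a linear box at each fixed point. The sets $b^{-n}D_p$ cover $M$. By (F), our finite set lies in the group generated by $b$ and finitely many elements of $G[\D]=G'[\D]$. Now use Proposition \ref{crit} with $\Theta=\emptyset$.

Otherwise $r=0$ and $d=4$, and the complement of a point in $M$ is smoothable. Choose a compact connected smooth $4$-manifold $M_0$ in this complement, so large that $\Lambda=M\setminus\Int M_0$ lies in the interior of a closed ball $Q_\infty$. Take a tame flow on $\Int M_0$, whose end is a collar of $\partial M_0$, and extend it by the identity on $\Lambda$. Let $b$ be its time-one map and $\beta=b^4$.

After moving $Q_\infty$ by an element of $G(\Int M_0)$, we may assume that it contains none of the fixed points in $\Int M_0$. Then $\bigcap_{i\ne0}\beta^iQ_\infty=\Lambda$, so Lemma \ref{tau} applies to $Q_\infty$ for some $l$.

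Choose linear boxes at those fixed points, disjoint from $\beta^iQ_\infty$ for $|i|\le l$. In each box repeat the construction of $Q,\tau,D_p,E_p$ with this $l$. Take $E_p$ close enough to the center, and $Q$ smaller still, that the sets $\beta^jE_p$, $|j|\le2l$, lie in the box and miss the $\beta^iQ$, $|i|\le l$. Let $\tau$ be the product of these maps and the one on $Q_\infty$, with a common $N$. By Lemma \ref{merge}, any finite subset of $G[\D]$ lies in $\langle a,b\rangle$ for some $a$ equal to $\tau$ on $Q_\infty$.

Since $\tau^N$ moves $\Lambda$ off itself, the sets $b^{-n}D_p$ and $\Int Q_\infty\cap\tau^{-N}b^{-n}D_p$ cover $M$. For maps supported in $Q_\infty$, conjugation by $\tau^N$ is the same as conjugation by $a^N$. So (F) concludes the proof as before.
\end{proof}

\section{Strong distortion for $\Diff^r_0(\R^d)$}\label{euclid}

On an open manifold, both the compactly supported factors and any failure of perfectness can be pushed to infinity. This is why no condition on $r$ is needed.

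\begin{lemma}\label{swindle}
Let $M$ be open and $b\in\Diff^r_0(M)$. Let $\U$ be a collar family such that the sets $b^j|\U|$, $|j|\le C$, cover $M$.
\begin{enumerate}
\item[(a)] Every locally finite sequence in $G[\U]$ can be written as $g_n=g_{n,0}\prod_{0<|j|\le C}b^jg_{n,j}b^{-j}$, where each $(g_{n,j})_n$ is a locally finite sequence in $G'[\U]$.
\item[(b)] Every countable subset of $\langle b,G[\U]\rangle$ lies in the group generated by $b$ and a locally finite sequence in $G'[\U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indexed sets $V=b^jU$, with $|j|\le C$ and $U\in\U$, are the vertices of an infinite, connected, locally finite graph, in which two sets are adjacent if they meet. Choose a rooted spanning tree. If $V$ has infinitely many descendants, let $V^+$ be a child with the same property. Otherwise let $V^+$ be its parent. Every path $V,V^+,V^{++},\dots$ goes to infinity, and each vertex lies on only finitely many of these paths. Choose disjoint open balls $e_V$ with closure in $V\cap V^+$.

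(a) Given $g\in G[\U]$, let $g_V$ be its component on $V$ if $j=0$, and let $g_V=1$ otherwise. By \eqref{ab}, we can choose recursively $u_V\in G(e_V)$ such that
\[
z_V=g_V\Big(\prod_{X^+=V}u_X\Big)u_V^{-1}\in G(V)',
\]
taking $u_V=1$ whenever possible. The $u_V$ commute. So the product of all the $z_V$, grouped by $j$ with $j=0$ first, equals $g$. Each $z_V$ is trivial as soon as finitely many specified components of $g$ are trivial. Hence local finiteness is preserved.

(b) By (a), it suffices to generate a given sequence $f_n\in G[\U]$ using $b$ and a locally finite sequence in $G[\U]$. Enumerate $\U$ and remove from $f_n$ its first $n$ components. This leaves a locally finite sequence, and the removed parts $k_n$ lie in $G(M)$.

Choose compact sets $Z_V\subset V$ covering $M$, with $e_V\subset Z_{V^+}$. By transitivity and compactness there is a finite set $A_V\subset G(V)$ such that each point of $Z_V$ is sent into $e_V$ by some element of $A_V$. Let $\Gamma$ be generated by all the $A_V$. Then every $\Gamma$-orbit meets infinitely many $e_V$.

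By (F), $k_n$ is a finite product of $\Gamma$-conjugates of elements of groups $G(e_V)$, where $V$ is not among the first $n$ vertices. Conjugate these elements, and those of the $A_V$, by the appropriate $b^{-j}$. The results form a locally finite sequence in $G[\U]$.
\end{proof}

\begin{proposition}\label{tame}
Theorem \ref{main}(1) holds if $M$ is open and is the interior of a smooth compact manifold.
\end{proposition}

\begin{proof}
Write $M=M_0\cup(\partial M_0\times[0,\infty))$. Let $\rho$ be the second coordinate, extended by $0$. Given $f_n$, reparametrize the end and factor $f_n=g_nh_nk_n$ by Lemma \ref{shell}. Then take a tame flow, with time-one map $b$ and a linear box at each fixed point.

Let $\Theta$ consist of the components of the sets $\{20i<\rho<20i+2\}$, $i\ge1$. It satisfies the hypothesis of Proposition \ref{crit}, and $\U=\Theta\cup\D$ satisfies that of Lemma \ref{swindle}. Sort the shells $\{j<\rho<j+2\}$ by the residue of $j$ modulo $20$. This writes each of $g_n$ and $h_n$ as a product of ten conjugates of elements of $G[\Theta]$, by fixed powers of $b$. Also $k_n\in\langle b,G[\U]\rangle$, by (F). Now apply Lemma \ref{swindle}(b) and Proposition \ref{crit}.
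\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
We follow the last proof and keep track of the words. After conjugating by a radial diffeomorphism, we have $\rho=\max(0,\log|x|)$ and $b(x)=x/e$. The only linear box is the unit ball, and the constant $C$ of Lemma \ref{swindle} depends only on $d$. The twenty pieces of $g_n$ and $h_n$ form locally finite sequences in $G[\Theta]$.

For $k_n$, use $\tau$ and $n_0$ from the proof of Proposition \ref{crit}, and fix an integer $c$ with $e^{-c}\le\varepsilon$. The map $b^{2\nu(n)+c}$ takes $\{\rho<2\nu(n)\}$ into $D_p$. Hence
\[
\gamma_n=b^{-20\nu(n)-11}\,b^{n_0}\tau\,b^{2\nu(n)+c}
\]
takes it into $\{20\nu(n)<\rho<20\nu(n)+2\}$. Thus $\gamma_nk_n\gamma_n^{-1}$ is another locally finite sequence in $G[\Theta]$.

Apply Lemma \ref{swindle}(a) to these $21$ sequences, interleave the results, and apply Proposition \ref{crit}. Since $a=\tau$ on $D_p$, we may replace $\tau$ by $a$ in $\gamma_n$. This expresses $f_n$ as a word in $a,b$ that depends only on $n$ and $d$, and has length $O(\log n)$.

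Finally, $\Diff^r_0(\R^d)$ has index two in $\Diff^r(\R^d)$; for $r=0$ this is the stable homeomorphism theorem. Given a sequence in the larger group, compose its orientation-reversing terms with a fixed orthogonal reflection $\sigma$. Radial maps commute with $\sigma$. In the normalized coordinate, $b^{1/2}(x)=e^{-1/2}x$ automatically satisfies the trace condition in the proof of Lemma \ref{shell}. So we may reserve the first place in the sequence for it. Then $b$ and $\sigma$ are fixed words in the two elements $a$ and $\sigma b^{1/2}$.
\end{proof}

\section{Two generators for $\Diff^r_0(M)$, $M$ noncompact}\label{open}

Proposition \ref{tame} covers the line and the open surfaces of finite type. For a general open manifold, the shells of Lemma \ref{shell} have unbounded topological complexity. We must therefore factor their diffeomorphisms into a number of pieces that does not depend on the shell.

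\subsection{Removing handles}

\begin{proposition}\label{handle}
Let $W$ be a manifold of dimension $d\ge3$, possibly disconnected, and let $j\le d/2$. Let $H\subset W$ be a finite disjoint union of charts $\R^j\times\R^{d-j}$ in which the sets $\R^j\times(\text{compact})$ are closed in $W$. Let $K$ be the union of the sets $\R^j\times\{0\}$. Then
\[
G(W)=\big(G(H)\,G(W\setminus K)\big)^5 .
\]
\end{proposition}

\begin{proof}
Use coordinates $(w,s,y)\in\R^j\times\R\times\R^{d-j-1}$ on each chart, translated so that $K=\{s=-1,y=0\}$. Let $L=\{s=0,y=0\}$. Let $G_K$ and $G_L$ be the groups of time-one maps of compactly supported isotopies preserving $K$ and $L$, respectively. Write $[g]=G_KgG_L$. We study $g$ through the pair $(K,gL)$.

\medskip\noindent\emph{Step 1: moves.}
Suppose $d$ is $2j$ or $2j+1$. A \emph{model} is a product $E$ of open balls centered at $0$, with coordinates $(t,u,x,y)$. Here $t,u\in\R$ and $x,y\in\R^{d-j-1}$, and $u$ is omitted when $d$ is odd. It carries the submanifolds
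\[
K=\{t=0,\ x=0\},\qquad L_\pm=\{t=c_\pm(u,x),\ y=0\}.
\]
The functions $c_\pm$ are smooth, take values in the $t$-interval, and agree off a compact set. We require $c_->0$ and $c_+(0,0)<0$. If $d$ is even, we also require that $c_+(\cdot,0)$ have exactly two zeros, both simple. Every compact subset of a model lies in a smaller, relatively compact model.

The \emph{core} of $(K,L_-)$ is the segment of the $t$-axis joining $K$ to $L_-$. The core of $(K,L_+)$ is the analogous segment if $d$ is odd. If $d$ is even, it is the bigon between $K$ and $L_+$ in the $(t,u)$-plane. We need the following property.
\begin{itemize}
\item[(S)] Any compact subset of $E$ can be moved into any neighborhood of the core of $(K,L_\pm)$ by a compactly supported isotopy of $E$ preserving $K$ and $L_\pm$.
\end{itemize}
To see this, change the $t$-coordinate, leaving it unchanged on $\{x=0\}$, so that $c_\pm$ becomes independent of $x$. In the $(t,u)$-plane, or the $t$-axis, take a vector field tangent to $K$ and $L_\pm$ that attracts everything to the core. Add $-x\partial_x-y\partial_y$, cut off, and flow.

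A \emph{move} replaces $g\in G(W)$ by $g'=\varphi_1\cdots\varphi_kg$, where $k\ge0$ and $\varphi_i\in G(E_i)$. Here the $E_i$ are disjoint charts in which $(K,gL,g'L)$ is a model $(K,L_-,L_+)$. The move is \emph{simple} if $k=1$. If $d>2j+1$, we allow only $k=0$.

Write $[g]\le[g']$ if a move leads from $g$ to an element of $[g']$. This does not depend on the representative $g$, since $G_K$ transports the charts. Note also that an isotopy preserving both $K$ and $gL$ transports a move from $g$ without changing the class of its result.

\medskip\noindent\emph{Step 2: rearranging moves.}
Consider a move from $g$ to $g'$, with charts $E_i$. Consider also a simple move, with chart $E$, starting at $g$ or at $g'$. Let $L'$ be $gL$ or $g'L$ accordingly. We claim that, after passing to smaller models, an isotopy preserving $K$ and $L'$ makes $E$ disjoint from the $E_i$.

The core of $(K,L')$ in $E$ is an arc $\alpha$. Its core $\Gamma_i$ in $E_i$ is an arc or, only if $d\ge4$, a bigon. Each $\Gamma_i$ meets $K$ and $L'$ in nowhere dense subsets. So we can slide the endpoints of $\alpha$ along $K$ and $L'$ off the $\Gamma_i$.

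Now $\Gamma_i$ lies in a smooth circle or $2$-sphere in $E_i$ that has trivial normal bundle and misses these endpoints. Its codimension is at least two. By (T), applied in $W\setminus(K\cup L')$, we can move $\alpha$ off these spheres. Finally, (S) shrinks the smaller models into disjoint neighborhoods of $\alpha$ and of the $\Gamma_i$. Applying the inverse of the second shrinking to both families proves the claim.

With disjoint charts, the two moves can be performed together. It follows that $\le$ is transitive. It also follows that if $[g]\le[g']$, and $[g]\le[g'']$ by a simple move, then $[g']$ and $[g'']$ have a common upper bound. Let $\sim$ be the equivalence relation generated by $\le$. Induction along a chain of simple moves and their inverses shows that \emph{equivalent classes have a common upper bound}.

\medskip\noindent\emph{Step 3: decomposing an isotopy into moves.}
Call $g$ \emph{good} if $g^{-1}K$ coincides near $L$ with $F\times\R^{d-j}$, for a finite set $F$ that is empty if $2j<d$. The set $g^{-1}K\cap L$ is always compact. By (T), for any $g$ there is $f\in G(H)$, supported arbitrarily close to $L$, such that $gf$ is good.

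\emph{Claim: if $g$ and $gf$ are good and $f\in G(H)$, then $[g]\sim[gf]$.}

Let $Z\subset H$ be the compact support of an isotopy to $f$. Choose $R>0$ with $Z\subset\{s<R\}$, and put $V=\{0\le s\le R,\ y=0\}$. Choose an open ball $P\subset\R^j$ such that the compact sets $Z$ and $g^{-1}K\cap V$ lie over $P$. By (T), we can make $g^{-1}K$ a union of fibers near $\{s=R,y=0\}$, using an isotopy supported over $P$ and off $Z\cup L$. It commutes with $f$ and changes neither $[g]$ nor $[gf]$.

Let $p_\sigma$ be the flow of $\chi\partial_s$, where $0\le\chi\le1$ has compact support in $H$ and equals $1$ near $\overline P\times[0,R]\times\{0\}$. Then $p_RL$ misses $Z$. So $p_R^{-1}fp_R\in G_L$, and $[gfp_R]=[gp_R]$. It therefore suffices to show $[g]\sim[gp_R]$, since the same argument applies to $gf$.

Put $X=g^{-1}K$. Isotopies of $X$ supported in $\{w\in P,\ 0<s<R\}$ change neither $[g]$ nor $[gp_R]$. By (T), we may thus assume $X=C\times\R^{d-j-1}$ near $V$. Here $C\subset P\times[0,R]$ is compact, of dimension $2j+1-d\le1$, and vertical near the top and bottom.

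We may also assume that $C$ is smooth. For $r=0$ and $\dim C=1$, this uses the taming theorem: a properly embedded locally flat $1$-manifold in $\R^n$, $n\ge3$, which is smooth off a compact set, can be made smooth by a compactly supported isotopy. See \cite{Bing} for $n=3$ and \cite{Gluck} for $n\ge4$. Here $n=j+1\ge3$, and we extend the isotopy so that it is independent of $y$ near $y=0$. Finally, arrange that $s|_C$ is Morse with distinct critical values. If $C$ is finite, all its points count as critical.

We now sweep $L$ through $V$. Suppose a smooth isotopy $q_\theta$, compactly supported in $H$, keeps $q_\theta L$ in $V$ and transverse to $X$; here we allow $q_0\neq 1$. Then $[gq_\theta]$ is constant. Indeed, the normal velocity of $q_\theta L$ extends to a vector field tangent to $X$ and supported near $V$. Its flow $h_\theta$ preserves $X$, and
\[
gq_\theta=(gh_\theta g^{-1})\,gq_0\,(q_0^{-1}h_\theta^{-1}q_\theta)\in G_K\,gq_0\,G_L.
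\]
In particular $[gp_\sigma]$ is constant between critical values.

Near a local minimum at height $\sigma$, choose coordinates $w=(u,x)$ in which $C=\{x=0,\ s=\sigma+u^2\}$, omitting $u$ if $C$ is finite. Put $t=\sigma+u^2-s$. In a small box $E$, and for small $\eta>0$,
\[
X=\{t=0,\ x=0\},\qquad p_{\sigma-\eta}L=\{t=u^2+\eta,\ y=0\}.
\]
Let $\varphi\in G(E)$ be smooth and change only $s$. Choose it to raise this graph by $2\eta$ over $\{|w|\le2\sqrt\eta\}$, and by between $0$ and $2\eta$ elsewhere. Passing from $gp_{\sigma-\eta}$ to $g\varphi p_{\sigma-\eta}$ is a simple move with chart $gE$. The linear interpolation from $\varphi p_{\sigma-\eta}$ to $p_{\sigma+\eta}$ keeps the image of $L$ transverse to $X$. Hence $[gp_{\sigma-\eta}]\le[gp_{\sigma+\eta}]$. At a local maximum the inequality is reversed. This proves the Claim.

Let $\mathcal F$ be the set of $g$ for which some $f\in G(H)$ makes $gf$ good and $[gf]\sim[1]$. It contains $1$ and is invariant under right multiplication by $G(H)$. Let $g\in\mathcal F$ and $v\in G(W\setminus L)$. Choose $f\in G(H)$, supported off $\supp v$, with $gf$ good. By the Claim, $[gf]\sim[1]$. The element $gvf=gfv$ is good and lies in $[gf]$, so $gv\in\mathcal F$. By (F), $\mathcal F=G(W)$.

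\medskip\noindent\emph{Step 4: counting factors.}
Let $g\in G(W)$. By Steps 2 and 3, there are $f\in G(H)$ and moves $1\mapsto\psi$ and $gf\mapsto\varphi gf$ whose results lie in the same class. Thus
\[
g\in\varphi^{-1}G_K\,\psi\,G_L\,f^{-1}.
\]
Put $\mathcal P=G(H)G(W\setminus K)G(H)$. The core arcs of either move meet $K$ only at an endpoint, so a small element $h\in G(H)$ pushes them off $K$. By (S), we may assume that the charts of the move lie in $h^{-1}(W\setminus K)$. Then $\varphi^{-1},\psi\in\mathcal P$.

By (E), $G_K\subset G(H)G(W\setminus K)$ and $G_L\subset G(H)G(W\setminus L)$. Any compact subset of $W\setminus L$ is missed by the image of $K$ under an element of $G(H)$ that slides $K$ onto $L$ over a large ball. So $G_L\subset\mathcal P$ as well. Hence $g\in\mathcal P^4$, which proves the proposition.
\end{proof}

\subsection{A generating set}

Let $M$ be open of dimension $d\ge3$, and take the flow of Lemma \ref{flow}. Let $m$ be the largest integer less than $d/2$. Identify $\phi^t(y)$ with $(y,t)\in Y_m\times\R$, and put $S=Y_m\times(0,2)$. Fix $0<\delta<1/2$, and set
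\[
H_p=\{|x|<\delta,\ |y|<2\}\subset\Omega_p .
\]
Let $H^k$ be the union of the $H_p$ of index $k$, and let $K^k\subset H^k$ be the union of their discs $\{x=0\}$. Let $\Delta_k$ be the group generated by $b$ and the $\widehat G(H^l)$ with $l\le k$.

\begin{proposition}\label{gen}
$\Diff^r_0(M)$ is generated by $\Delta_d$ and $\widehat G(S)$.
\end{proposition}

We first record some properties of the flow. By Lemma \ref{flow}(2) and (3), there is an integer $c$ with
\begin{equation}\label{time}
b^c\Big(W_k\setminus\bigcup_{\operatorname{index}p=k}\big(H_p\cap\{|x|<\delta/2\}\big)\Big)\subset W_{k-1}\quad\text{for all }k.
\end{equation}
The closed invariant set $\Sigma_k=\bigcap_nb^n\overline W_k$ is the union of the discs $\{y=0\}\subset\Omega_p$ of index at most $k$. Forward orbits of compact sets are relatively compact, because they meet only finitely many blocks in each cobordism. So for any neighborhood $O$ of $\Sigma_k$, the points whose forward orbits stay in $O$ again form a neighborhood of $\Sigma_k$. Thus $\Sigma_k$ has a basis of forward invariant open neighborhoods.

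\begin{lemma}\label{push}\leavevmode
\begin{enumerate}
\item[(a)] Every closed subset of $M$ contained in $W_k\setminus K^k$ is mapped into $W_{k-1}$ by an element of $\Delta_k$.
\item[(b)] For every neighborhood $O$ of $\Sigma_k$, some element of $\Delta_k$ preserves each flow line and maps $\overline W_k$ into $O$.
\item[(c)] Some element of $\Delta_m$ maps $\overline W_m$ into $Y_m\times(-n,0)$, for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset W_k$ be closed in $M$. In each $H_p$ of index $k$, the set $Z\cap\{|x|\le\delta/2\}$ lies in a compact box $\{|x|\le\delta/2,\ |y|\le2-\eta_p\}$. Multiply the vector field $(x,-y)$ by a nonnegative cutoff supported in $H_p$ and equal to $1$ on this box. Flow for a long time $T_p$. Each point of the box then lies in $\{|x|\ge\delta/2\}$ or in $\{|x|\le\delta/2,\ |y|\le2e^{-T_p}\}$. If $Z$ misses $K^k$, only the first case occurs for points of $Z$. Composing with $b^c$ proves (a).

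For (b), take $O$ open and forward invariant, and begin with $Z=b(\overline W_k)$. The same construction maps $Z$ into $O\cup W_{k-1}$, and moves points only forward along flow lines. Repeat it at index $k-1$ with the part of the image outside $O$, and so on down to index $0$.

For (c), we first find $\theta\in\Delta_m$ with $\theta\Sigma_m\cap\Sigma_m=\emptyset$. We use lexicographic induction on the pairs $(k,l)$ with $0\le k,l\le m$. Suppose that $\theta\Sigma_{k-1}$ misses $\Sigma_m$ and that $\theta\Sigma_k$ misses $\Sigma_{l-1}$. Compose $\theta$ with the inverse of a map from (b). This preserves the first condition and makes $\theta\Sigma_k$ miss $\overline W_{l-1}$.

Now $\theta\Sigma_k\cap\Sigma_l$ lies in the compact discs $\{|x|\le2,\ y=0\}$ of index $l$. These lie in $b^nH^l$ for a fixed $n$. In each $b^nH_p\setminus\theta\Sigma_{k-1}$ of index $l$, the sets $\theta\Sigma_k$ and $\Sigma_l$ are submanifolds of dimensions $k$ and $l$, with compact intersection. Since $k+l<d$, (T) separates them by an element of $\widehat G(b^nH^l)\subset\Delta_m$ that fixes $\theta\Sigma_{k-1}$ and $\Sigma_{l-1}$. This completes the induction.

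Choose a neighborhood $O$ of $\Sigma_m$ with $\theta O\cap O=\emptyset$, and by (b) choose $u\in\Delta_m$ with $u(\overline W_m)\subset O$. Then $u^{-1}\theta u$ moves $\overline W_m$ off itself. Like every element of $\Delta_m$, it maps $\overline W_m$ into some $b^{-n}W_m$. Since $b^{-n}W_m\setminus\overline W_m=Y_m\times(-n,0)$, this proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
Let $k>m$. Choose a proper function $\rho$ on $\overline W_k$ that is constant on each $H_p$ of index $k$. By Lemma \ref{shell}, any $f\in\widehat G(W_k)$ is a product of three maps, each belonging to a group $\prod_iG(W^i)$. Here the $W^i\subset W_k$ are disjoint, relatively compact and locally finite, and each $W^i$ contains every $H_p$ of index $k$ that it meets.

Proposition \ref{handle} applies to each $W^i$, with $j=d-k\le d/2$. The number of factors is the same for all $i$, so we can multiply corresponding factors over $i$. Thus $f$ is a finite product of elements of $\widehat G(H^k)$ and $\widehat G(W_k\setminus K^k)$. By Lemma \ref{push}(a), $\widehat G(W_k)\subset\langle\Delta_d,\widehat G(W_{k-1})\rangle$.

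It follows that $\Delta_d$ and $\widehat G(W_m)$ generate $\Diff^r_0(M)$. By Lemma \ref{push}(c), we may replace $\widehat G(W_m)$ by $\widehat G(Y_m\times(-n,0))$. Take a compactly supported smooth diffeomorphism $\psi$ of $\R$ sending $[-n,0]$ into $(0,2)$. It is a product of diffeomorphisms supported in intervals $(i,i+2)$ with $i\in\Z$. So $\mathrm{id}\times\psi$ lies in $\langle b,\widehat G(S)\rangle$, and it conjugates $\widehat G(Y_m\times(-n,0))$ into $\widehat G(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) for open $M$ with $d\ge3$]
As linear boxes take $B_p=\{\|\cdot\|<e^{-12}\}\subset\Omega_p$, rescaled. They miss $Y_m\times[-12,12]$. Choose an integer $n$ with $\varepsilon e^{n-12}\ge2$, and put $\delta=\varepsilon e^{-n-12}$. Then $H_p\subset b^{-n}D_p$ for all $p$, so $\Delta_d\subset\langle b,G[\D]\rangle$. By \eqref{time}, finitely many translates $b^j|\D|$ cover $M$. In particular $G(M)\subset\langle b,G[\D]\rangle$, by (F).

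By Proposition \ref{gen}, a given countable set lies in the group generated by $b$, $G[\D]$, and a sequence $f_n\in\widehat G(S)$. Factor $f_n=g_nh_nk_n$ by Lemma \ref{shell}, using a proper function $\rho$ that depends only on the $Y_m$-coordinate.

The components of the shells are collars $V\times(0,2)$, with $V\subset Y_m$. For each shell, only finitely many components meet the supports of the corresponding factors. Let $\Theta$ consist of those needed for the $g_n$, together with the images under $b^2$ of those needed for the $h_n$. This is a collar family in $Y_m\times(0,4)$, so it satisfies the hypothesis of Proposition \ref{crit}.

Our countable set lies in $\langle b,G[\Theta\cup\D]\rangle$. Lemma \ref{swindle}(b) and Proposition \ref{crit} place it in a group $\langle a,b\rangle$.
\end{proof}

\subsection{Surfaces of infinite type}

We have proved (3)$\Rightarrow$(1) in Theorem \ref{main}, and (1)$\Rightarrow$(2) is trivial. It remains to check that the exception is necessary. The obstruction comes from the quasimorphisms of Bowden, Hensel and Webb \cite{BHW}.

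Let $T=\R^2/\Z^2$. Let $X$ be the four-punctured sphere obtained by removing the $2$-torsion points of $T$ and dividing by $\pm1$. If the fundamental group of a surface has trivial center, then lifting isotopies to a covering space defines a homomorphism on $\Homeo_0$. Lifting and filling in the punctures thus gives $\lambda:\Homeo_0(X)\to\Homeo_0(T)$.

\begin{lemma}
There are a homogeneous quasimorphism $q$ on $\Homeo_0(T)$ and a compactly supported smooth isotopy of $X$ whose time-one map $f$ satisfies $q(\lambda f)=1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image under $\lambda$ of the group of all such time-one maps. It is normalized by $\mathrm{SL}_2(\Z)$. Take a smooth, odd, $1$-periodic function $\psi$ that vanishes near $\frac12\Z$ and has $\psi(\frac14)=1$. The composition $g$ of the shears $(x+\psi(y),y)$ and $(x,y+\psi(x))$ lies in $\Gamma$.

The rotation set of $g$ contains $(\pm1,0)$ and $(0,\pm1)$. It is convex \cite{MZ}, so it has nonempty interior. By \cite{BHMMW}, this implies that $g$ acts hyperbolically on the fine curve graph of $T$, which is Gromov hyperbolic \cite{BHW}.

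We now argue as in \cite{BHW}. Sending a curve to its isotopy class defines a Lipschitz map to the Farey graph that is invariant under $\Homeo_0(T)$. A quasi-axis $\ell$ of $g$ has bounded image. So for suitable $A\in\mathrm{SL}_2(\Z)$, all $\Homeo_0(T)$-translates of $\ell$ are as far as we wish from $A\ell$. Thus $g$ and $AgA^{-1}$ are independent and inequivalent in the sense of Bestvina and Fujiwara. For such a pair, \cite[Propositions 2 and 5]{BF} construct a quasimorphism on the whole group that is unbounded on a cyclic subgroup of $\langle g,AgA^{-1}\rangle\subset\Gamma$. Homogenize and rescale it.
\end{proof}

Let $M$ be a surface of infinite type. It contains an infinite, locally finite family of disjoint, $\pi_1$-injective, compact four-holed spheres $P_i$. The cover of $M$ associated with $\pi_1(P_i)$ consists of $P_i$ and four annular ends. Identify it with $X$ so that $P_i$ corresponds smoothly to a compact core whose interior supports the isotopy to $f$. This gives copies $f_i\in G(\Int P_i)$ of $f$, and homomorphisms $\lambda_i:\Diff^r_0(M)\to\Homeo_0(T)$. The quasimorphisms $q\circ\lambda_i$ have uniformly bounded defect, so
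\[
\Phi:\Diff^r_0(M)\to\R^{\mathbb N}/\ell^\infty,\qquad \Phi(h)=\big(q(\lambda_ih)\big)_i,
\]
is a homomorphism.

If $h=\prod_if_i^{n_i}$, then $\lambda_ih$ is the product of $(\lambda f)^{n_i}$ and a commuting map supported in four disjoint closed discs. These lie in a single disc, where every compactly supported homeomorphism is a commutator \cite{Anderson}. So $q$ vanishes on the second factor, and $\Phi(h)=(n_i)_i$.

Hence $\Phi$ is onto a nonzero rational vector space, and $\mathbb Q$ is a quotient of $\Diff^r_0(M)$. The Schreier property passes to quotients and fails for $\mathbb Q$. This completes the proof of Theorem \ref{main}. \qed

\section{Further questions}

The Schreier property is stable under extensions and quotients \cite[\S3.1]{LRM}. So when the conditions of Theorem \ref{main} hold, $\Diff^r(M)$ has the property exactly when the mapping class group does. That argument does not give the optimal number of generators.

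\begin{question}
Let $M$ be closed, with $r\ne\dim M+1$, and suppose its mapping class group is generated by $k\ge2$ elements. Does every countable subset of $\Diff^r(M)$ lie in a subgroup generated by $k$ elements?
\end{question}

The theorems of \cite{Galvin} and \cite{HJMP} hold without using the inverses of the generators, while our words rely on commutators.

\begin{question}
Can the words in Theorem \ref{dist} be chosen positive?
\end{question}

\end{document}
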